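# Order of the Superradiant Transition in the Cavity-Induced Hofstadter Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A half-filled lattice Fermi gas can generate its own Hofstadter Hamiltonian by scattering pump light into a cavity. The order of this superradiant transition has been inferred from numerics and from a truncated Landau expansion. We derive the expansion in closed form, control its remainder at rational and irrational flux $\gamma$ down to zero temperature, and prove bounds valid at every field amplitude. At $T=0$ the transition is first order beyond the previously proposed boundary $\gamma=1/4$, up to and past the only zero $\gamma_t\simeq0.279$ of the quartic coefficient. There is no tricritical point at $T=0$: the first-order line ends below $\gamma=1/3$ with a finite jump. The onset is continuous whenever $k_BT\ge1.62\,J_y\cos\pi\gamma$. Finally, for an open dense set of fluxes and low temperature, the cavity-induced hopping jumps over the isotropic point, so that no pump strength produces the critical Hofstadter spectrum.

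## I. Introduction

Laser-assisted tunneling has brought the Harper-Hofstadter model [1] to cold atoms [2]. If a cavity mode replaces one of the lasers, the assisted hopping is set by the atoms themselves and appears at a superradiant transition [3].

Colella, Mivehvar, Piazza and Ritsch [4] studied the bulk of such a gas at half filling. Using numerically evaluated susceptibilities and self-consistent simulations, they found a first-order onset at small flux and a continuous one at large flux. The change occurred at $\gamma\simeq0.21$ for $k_BT=0.5E_R$. An Umklapp argument placed the low-temperature boundary near $\gamma=1/4$. At $\gamma=1/3$ they also observed a second jump, where the two hopping amplitudes become equal.

First-order fermionic superradiance is known in other geometries [5,6]. The closest analytical work is by Xu, Sun and He [7]. For a continuum gas they showed that second-order nesting makes the quartic coefficient diverge, and they identified its zero with a tricritical point. For cavity-coupled magnets, Hörmann [8] has shown that such a point can be preempted. He also shows how a divergent susceptibility forces a jump, which is the Larkin-Pikin mechanism [9]. A van Hove singularity plays the same role in lattice nematics [10].

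Here we determine which of these possibilities occur in the model of Ref. [4]. Two obstacles must be overcome. Perturbation theory at $T=0$ has small denominators at a dense set of fluxes, and a Landau coefficient cannot exclude a distant minimum of the free energy. We handle the first with a monomer-dimer representation and the second with global inequalities.

Section II defines the model. Section III states the results and discusses them, and Sec. IV lists what remains open. The technical proofs are in the appendices.

## II. Model

We set $\hbar=k_B=J_y=1$ and consider, on $N_s$ sites,

$$
\hat H=-\sum_{l,m}\Big[f^\dagger_{l,m+1}f_{l,m}+\eta(a+a^\dagger)e^{2\pi i\gamma m}f^\dagger_{l+1,m}f_{l,m}+\text{H.c.}\Big]-\Delta_ca^\dagger a ,
\tag{1}
$$

with $\Delta_c<0$. By symmetry we may take $0\le\gamma\le1/2$. As in Ref. [4], the cavity is in a coherent state $\alpha$, decays at rate $\kappa$, and the atoms are thermal. All our statements refer to this description, in the thermodynamic limit.

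Put $\lambda=J_x=\eta(\alpha+\alpha^*)$, $x=\lambda^2$ and $Q=2\pi\gamma$. Up to an overall sign, the atoms see the Harper operator

$$
(H\psi)_m=\psi_{m+1}+\psi_{m-1}+2\lambda\cos(\theta+mQ)\psi_m .
\tag{2}
$$

Brackets $\langle\cdot\rangle$ denote uniform averages over angles, and $\tau$ is the $\theta$-averaged trace per site. The spectrum is symmetric, so half filling means zero chemical potential. The atomic free energy per site is $-P$, where

$$
P(\lambda)=T\,\tau\ln\Big(2\cosh\frac{H}{2T}\Big),\qquad P(\lambda)\big|_{T=0}=\tfrac12\tau|H| .
\tag{3}
$$

The moments of $H$ are continuous in $\gamma$, so $P$ is jointly continuous in $(\lambda,\gamma,T)$. Also $|P(\lambda)-P(0)|\le\lambda$.

The steady-state equation for $\alpha$ is the stationarity condition of

$$
F=\frac{\lambda^2}{g}-P(\lambda),\qquad g=\frac{4\eta^2N_s|\Delta_c|}{\Delta_c^2+\kappa^2}.
\tag{4}
$$

Phases are global minima of $F$. Define

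$$
\Gamma(x)=\frac{P(\sqrt x)-P(0)}{x},\qquad \Gamma(0)=P_1 .
\tag{5}
$$

Since $F(\lambda)-F(0)=x[1/g-\Gamma(x)]$, superradiance starts at $g_c=1/\max\Gamma$. There are two cases of interest.

* If $\Gamma(x)>P_1$ for some $x$, the onset is **first order**, and $x$ jumps from zero to a maximizer of $\Gamma$.
* If $\Gamma(x)<P_1$ for all $x>0$, the onset is **continuous** and $g_c=1/P_1$.

We use the Matsubara form of Eq. (3),

$$
P(\lambda)-P(0)=2T\sum_{n\ge0}(L-u)\big|_{\omega=(2n+1)\pi T},\qquad L=\tfrac12\tau\ln(\omega^2+H^2).
\tag{6}
$$

Here $\omega=2\sinh u$, so that $L=u$ at $\lambda=0$. At $T=0$, $2T\sum_n$ becomes $\pi^{-1}\int_0^\infty d\omega$.

Throughout, $s_n=\sin n\pi\gamma$, $c_n=\cos n\pi\gamma$, $s=s_1$, $c=c_1$ and $C=c_2$. The letter $K$ denotes constants.

## III. Results

### A. Phase diagram

For $\omega>0$ expand $L=u+\sum_jL_jx^j$, and let $P_j=2T\sum_nL_j$. The coefficients $P_1,P_2,P_3$ correspond, up to sign and normalization, to $\chi_1,\chi_3,\chi_5$ of Ref. [4].

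**Theorem 1.** *(a) Let $\gamma$ range over a compact set on which $c_1,\dots,c_N$ do not vanish. Then $P_1,\dots,P_N$ are continuous in $(\gamma,T)$. For small $\lambda$, uniformly in $\gamma$ and $T\ge0$,*

$$
-K\lambda^{2N+2}\le P(\lambda)-P(0)-\sum_{j=1}^NP_jx^j\le K\lambda^{3(N+1)/2}.
\tag{7}
$$

*(b) With $X=\omega^2/4$, $D_n=X+c_n^2$ and $\nu=(4C^2+2C-1)X+c^2(4C+1)$,*

$$
L_1=\frac{\tanh u}{4D_1},\qquad
L_2=\frac{\tanh u}{64}\left[\frac{\nu}{D_1^3D_2}+\frac{2(2+X)}{(1+X)D_1^2}-\frac{8X}{D_1^3}\right].
\tag{8}
$$

*(c) At $T=0$, with $A_n=\operatorname{artanh}s_n$,*

$$
P_1=\frac{A_1}{2\pi s},\qquad P_2=\frac{f}{64\pi s^5c},\qquad f=A_2-c(2+s^2)A_1-\frac{s^3}{c}.
\tag{9}
$$

*There is a single flux $\gamma_t\simeq0.279$ such that $P_2>0$ for $\gamma<\gamma_t$ and $P_2<0$ for $\gamma_t<\gamma<1/2$. At $\gamma_t$ one has $P_3>0$.*

The proof is in Appendix A. It needs no Diophantine condition on $\gamma$.

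A positive $P_2$ implies a first-order onset. As a check, take $T=1/2$. The first Matsubara term of $64L_2$ is about $0.22$ at $\gamma=0.21$ and $0.04$ at $\gamma=0.22$, while the remaining terms add up to about $-0.15$. The sign change agrees with the value found in Ref. [4] if $J_y=E_R$.

A negative $P_2$ does not imply a continuous onset. That requires the global bounds of Appendix B, which give the following.

**Theorem 2.** *The onset is continuous*

*(a) at every flux, if $T>0$ and $\pi T\ge(12+8\sqrt3)^{1/2}\cos\pi\gamma$, for which $T\ge1.62\cos\pi\gamma$ suffices;*

*(b) for all $(\gamma,T)$ in a neighborhood of $(1/3,0)$.*

At $\gamma=1/2$ the two hopping terms anticommute, and $H^2$ has eigenvalues $4\cos^2k+4x\cos^2\theta$. Hence $P$ is strictly concave in $x$, and no jump occurs at any pump strength or temperature.

### B. First-order transition

Our main result fixes how the first-order region ends at low temperature.

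**Theorem 3.** *(a) There are $\epsilon,T_0>0$ such that the onset is first order for all $0\le\gamma\le\gamma_t+\epsilon$ and $0\le T\le T_0$.*

*(b) For each $\gamma'<1/2$ there are $T_1,\lambda_1>0$ such that every first-order onset with $\gamma\le\gamma'$ and $T\le T_1$ has a jump in $\lambda$ of at least $\lambda_1$.*

*Proof.* (a) Let $T=0$. For $\gamma<\gamma_t$ with $\gamma\ne1/4$, Eq. (7) with $N=2$ gives $\Gamma>P_1$ at small $x$.

At $\gamma=1/4$, Eq. (A4) with $N=1$ bounds $(L-u-xL_1)/x^2$ below by $-K/(1+\omega^2)$. Its limit $L_2$ behaves as $1/(8\omega)$ at small $\omega$. By Fatou's lemma, $(\Gamma-P_1)/x\to+\infty$.

At $\gamma_t$, Eq. (7) with $N=3$ gives $\Gamma-P_1\ge P_3x^2-Kx^3$, which is positive at small $x$.

By Eq. (7) with $N=1$, $\Gamma$ is jointly continuous in $(x,\gamma,T)$ for $\gamma<1/2$, including at $x=0$. Being first order is therefore an open condition, and compactness of $[0,\gamma_t]$ gives (a).

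(b) Otherwise there are first-order points $(\gamma_n,T_n)\to(\gamma_\infty,0)$ with maximizers $x_n\to0$. By continuity, $\max\Gamma=P_1$ at the limit point. Part (a) then forces $\gamma_\infty>\gamma_t$, where $P_2<0$. Equation (7) with $N=2$ now gives $\Gamma(x_n)<P_1$ for large $n$, a contradiction. ∎

The flux $1/4$ is thus a resonance, at which two-photon scattering nests the Fermi surface as in Ref. [7]. It lies inside the first-order region.

The zero of the quartic coefficient also lies inside this region, because the sextic term there lowers the free energy. A sixth-order Landau polynomial is unbounded below near $\gamma_t$ and cannot locate the boundary.

By Theorems 2(b) and 3, the first-order interval at $T=0$ ends at some flux $\gamma_e$ with

$$
\gamma_t<\gamma_e<1/3 .
\tag{10}
$$

The jump stays bounded away from zero as $\gamma\uparrow\gamma_e$. This is a critical end point. A tricritical point, at which the jump would shrink to zero, occurs at no flux $\gamma<1/2$ when $T=0$.

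### C. Hysteresis

At a first-order onset the empty cavity remains a local minimum for $g_c<g<1/P_1$. A second source of bistability lies at the self-dual point $\lambda=1$.

For $\gamma=p/q$ in lowest terms, Chambers' formula [11] for the $q\times q$ Bloch matrix reads, after rescaling and shifting the angles,

$$
\det(E-H_{k,\theta})=\mathcal D_\lambda(E)-y,\qquad y=2\cos k+2\lambda^q\cos\theta .
\tag{11}
$$

The polynomial $\mathcal D_\lambda$ does not depend on the angles, and as a function of $E$ it has the parity of $q$.

**Theorem 4.** *Let $T=0$ and $\gamma=p/q$. If $q$ is even, $P$ is analytic for all $\lambda>0$. If $q$ is odd, $P$ is $C^1$ near $\lambda=1$ and*

$$
P''(\lambda)=\frac{2q}{\pi^2|\mathcal D_1'(0)|}\ln\frac1{|\lambda-1|}+O(1).
\tag{12}
$$

The proof is in Appendix C.

For odd $q$, Eq. (12) gives $P''>P'/\lambda$ near $\lambda=1$. So $P$ is strictly convex in $x$ on an interval around $x=1$. This interval contains no local minimum of $F$, whatever the pump strength. The minimizing $\lambda$ grows from $0$ to $\infty$ with $g$, so it must jump across the interval.

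At $\gamma=1/3$ the prefactor in Eq. (12) is $1/\pi^2$. Together with Theorem 2(b), this proves at $T=0$ the sequence seen numerically in Ref. [4]: a continuous onset followed by a first-order transition inside the superradiant phase.

### D. Dynamical Hofstadter butterfly

The jump persists away from rational flux.

**Corollary.** *There is an open dense set $\mathcal G\subset[0,1/2]$, containing every fraction with odd denominator, with the following property. For each $\gamma\in\mathcal G$ there are $\delta,T_2>0$ such that every global minimum of $F$ satisfies $|\lambda-1|\ge\delta$, for all pump strengths and all $T\le T_2$.*

*Proof.* Let $\mathcal G$ be the set of fluxes for which, at $T=0$, the graph of $x\mapsto P(\sqrt x)$ lies strictly below one of its chords at $x=1$. By continuity this inequality survives small changes of $x$, $\gamma$ and $T$. A point below a chord cannot minimize $x/g-P$. By Theorem 4, $\mathcal G$ contains the odd-denominator fractions, which are dense. ∎

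At irrational flux the isotropic Hofstadter spectrum has measure zero, while in general its measure is at least $4|1-\lambda|$ [12]. For $\gamma\in\mathcal G$ and $T\le T_2$, the self-consistent spectrum therefore has measure at least $4\delta$ at every pump strength. The fluxes at which the cavity can produce the isotropic model at $T=0$ form a nowhere dense set. This set is not empty, since it contains $\gamma=1/2$.

## IV. Conclusions and Outlook

At low temperature the order of the transition is decided neither by the Umklapp condition nor by the sign of the quartic coefficient. The first-order region extends past both and ends with a finite jump. Moreover, a first-order transition across $J_x=J_y$ occurs for an open dense set of fluxes, including large ones.

We have not determined $\gamma_e$ beyond Eq. (10). Nor have we proved that the onset is continuous for every $\gamma>\gamma_e$ at temperatures below the bound of Theorem 2(a). It also remains to be seen how these results change when cavity fluctuations drive the atoms away from a thermal state [13].

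## Appendix A: Free energy expansion

### 1. Control of the remainder

Write $H=U+\lambda V+\text{H.c.}$, with $U$ the shift and $V=e^{i(\theta+mQ)}$. The pair $(U,U^\dagger V)$ has the same commutation relation and traces as $(U,V)$. Hence $H$ has the same density of states as $U(1+\lambda V)+\text{H.c.}$ This change of gauge is known [14].

After removing phases, we obtain a Jacobi matrix $H_w$ with zero diagonal and hoppings $\sqrt{w(\theta+mQ)}$, where

$$w=1+2\lambda\cos\theta+\lambda^2 .$$

For any continuous $w>0$, let $\mathcal L[w]=\frac12\tau\ln(\omega^2+H_w^2)$. On a finite segment, $\det(\omega+iH_w)$ is a monomer-dimer partition function [15], with weight $\omega$ per empty site and $w$ per occupied bond. So $\mathcal L$ is convex in $\ln w$, and it is 1-Lipschitz in $\ln w$ for the supremum norm.

Let a subscript $\pm$ denote the shift $\theta\to\theta\pm Q$. Ratios of successive determinants converge to the unique positive solution of

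$$
r=\omega+w_-/r_- ,
\tag{A1}
$$

since this map is a contraction in $\ln r$. Thus $\mathcal L[w]=\langle\ln r\rangle$.

We now construct an exactly solvable weight close to $w$, parametrized by its dimer density $p$. Put $\vartheta=\tanh u$ and $p_0=(1-\vartheta)/2$, and consider

$$
p_0(\xi+\xi_-)+\vartheta\zeta=1,\qquad \xi(1-p_0\xi)=(1-p_0)\,w\,\zeta\zeta_+ .
\tag{A2}
$$

Solve these equations in powers of $\lambda$, starting from $\xi=\zeta=1$. The terms of order $j$ are trigonometric polynomials of degree at most $j$. Their $n$th harmonic solves a $2\times2$ linear system with determinant $-(c_n^2+\vartheta^2s_n^2)$. For $|n|\le N$ this is bounded away from zero, uniformly in $\vartheta\in[0,1]$.

Truncate $\xi$ and $\zeta$ at order $N$. The first equation in (A2) is linear and still holds exactly. Let $\tilde w$ be the weight for which the second holds exactly. On a complex disc $|\lambda|\le\lambda_0$ independent of $\omega$, the function $h=\ln(w/\tilde w)$ is analytic and $\|h\|_\infty\le K|\lambda|^{N+1}$.

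Set $p=p_0\xi$ and $\mu=\vartheta\zeta=1-p-p_-$. Then $\tilde w=\omega^2p(1-p)/(\mu\mu_+)$, and $r=\omega(1-p)/\mu$ solves Eq. (A1) for $\tilde w$.

For real $\lambda$, let $\varphi(t)=\mathcal L[\tilde we^{th}]$, so that $\varphi(1)=L$. Differentiating Eq. (A1) at $t=0$ gives

$$(1-p)\rho+p_-\rho_-=p_-h_-,\qquad \rho=\partial_t\ln r .$$

Averaging yields $\varphi'(0)=\langle ph\rangle$. Therefore

$$
\Phi:=\varphi(0)+\varphi'(0)=u+\Big\langle\ln\frac{1-p}{(1-p_0)\zeta}+ph\Big\rangle .
$$

The function $\Phi-u$ is analytic on the disc. It is bounded there by $Kp_0\le K/(1+\omega^2)$, because $\zeta-1=O(p_0)$ at large $\omega$ by Eq. (A2).

Let $H_t$ be the Jacobi matrix with weight $\tilde we^{th}$, and $G=(\omega+iH_t)^{-1}$. Then

$$\varphi''=\tau\big[H_t''H_t(\omega^2+H_t^2)^{-1}\big]+\operatorname{Re}\tau\big[(H_t'G)^2\big]\le K\|h\|_\infty^2/\omega^2 .$$

Combining this with convexity and the Lipschitz bound,

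$$
0\le L-\Phi\le K\min\big(\lambda^{N+1},\ \lambda^{2N+2}/\omega^2\big).
\tag{A3}
$$

At fixed $\omega>0$, the Taylor coefficients of $L$ and $\Phi$ thus agree through order $2N+1$. The odd ones vanish, since $L$ is even in $\lambda$. Cauchy's estimates give $|L_j|\le K/(1+\omega^2)$ for $j\le N$, and

$$
\Big|\Phi-u-\sum_{j\le N}L_jx^j\Big|\le\frac{K\lambda^{2N+2}}{1+\omega^2},\qquad L\ge\Phi .
\tag{A4}
$$

For a decreasing positive function, $2T\sum_n$ is at most $(2/\pi)\int_0^\infty d\omega$. The right side of Eq. (A3) integrates to $O(\lambda^{3(N+1)/2})$, which proves Eq. (7). Continuity of $P_j$ follows by dominated convergence.

### 2. The coefficients

By the Thouless formula [16], $L=\langle\ln|M|\rangle$, where $M$ solves $M+1/M_-=i\omega-2\lambda\cos\theta$. This solution is analytic at small $\lambda$ and equals $ie^u$ at $\lambda=0$.

Take $\gamma$ irrational. Rational $\gamma$ follows by continuity of the $L_j$. The formal Bloch wave $\psi_m=e^{ikm}\phi(\theta+mQ)$ with $k=\pi/2-iv$ gives $M=e^{ik}\phi_+/\phi$, and hence $L=v$. So the inverse of the map $\omega\mapsto L$ is the Rayleigh-Schrödinger series

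$$i\omega=2\cos k+\sum_jE_jx^j .$$

Let $\varepsilon_n=2\cos(k+nQ)$ and $e_n=1/(\varepsilon_0-\varepsilon_n)=1/[4s_n\sin(k+n\pi\gamma)]$. Expanding the continued fraction for the eigenvalue gives

$$
E_1=e_1+e_{-1},\qquad E_2=\sum_\pm e_1^2(e_2-E_1),
$$

$$
E_3=\sum_\pm\big[-2Ce_1^2e_2e_3e_{-1}-2E_1e_1^3e_2+E_1^2e_1^3-E_2e_1^2\big].
$$

Here $\sum_\pm$ adds the term with every $e_n$ replaced by $e_{-n}$. In $E_3$ we used $e_2(e_3-e_{-1})=-2Ce_3e_{-1}$.

Write $E_j=R_j(X)\cos k$, where now $X=\sinh^2v$ and $Y=\sin^2k=1+X$. Using $\sin(k+n\pi\gamma)\sin(k-n\pi\gamma)=D_n$, we find

$$
R_1=-\frac1{2D_1},\qquad R_2=-\frac{2CY+s^2}{32s^2D_1^2D_2}+\frac{CY+s^2}{16s^2D_1^3}=-\frac{\nu}{32D_1^3D_2}.
$$

The four terms of $E_3$ give, in order,

$$
\begin{aligned}
256s^4R_3={}&-\frac{C[(2C-1)Y+s^2]}{D_1^2D_2D_3}+\frac{(4C^2-2C-1)Y^2+(8C+1)s^2Y+2s^4}{D_1^4D_2}\\
&+\frac{2s^2X[(2C+1)Y+s^2]}{D_1^5}+\frac{s^2(CY+s^2)\nu}{D_1^5D_2}.
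\end{aligned}
$$

Over a common denominator, $R_3=\sum_{j=0}^3n_jX^j/(256D_1^5D_2D_3)$, with

$$
\begin{aligned}
n_0&=c^4(1+5C-12C^2-16C^3), & n_1&=c^2(-3+21C+44C^2-36C^3-56C^4),\\
n_2&=2c^2(-5+40C^2-32C^4), & n_3&=-2-8C+8C^2+16C^3 .
\end{aligned}
\tag{A5}
$$

Put $b=\sinh u\sum_jx^jR_j(\sinh^2u)$. Lagrange inversion gives

$$
L=u+\sum_{n\ge1}\frac{(-1)^n}{n!}\,\partial_\omega^{\,n-1}\Big(b^n\frac{du}{d\omega}\Big).
$$

The first two orders in $x$ are Eq. (8).

If $c_1\cdots c_j\ne0$, the terms with $n\ge2$ that contribute to $L_j$ are derivatives of functions vanishing at $\omega=0$ and $\omega=\infty$. At $T=0$, therefore,

$$
P_j=-\frac1\pi\int_1^\infty R_j(t^2-1)\,dt .
\tag{A6}
$$

Equation (9) follows from $\int_1^\infty dt/(t^2-s_n^2)=A_n/s_n$, its derivatives with respect to $s_n^2$, and

$$
\frac{\nu}{D_1^3D_2}=\frac1{s^4}\Big(\frac1{D_2}-\frac1{D_1}\Big)-\frac{2C+1}{s^2D_1^2}-\frac{4c^2}{D_1^3}.
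$$

At $\gamma=0$, Eq. (A6) gives $P_1=1/2\pi$, $P_2=1/32\pi$ and $P_3=1/128\pi$. These match the direct expansion of $\langle|\cos k+\lambda\cos\theta|\rangle$.

### 3. Signs at zero temperature

Differentiating $f$ gives

$$
\frac{df}{d(\pi\gamma)}=\frac2C-2-4s^2-\frac{s^4}{c^2}+3s^3A_1 .
$$

For $0<\gamma<1/4$ we have $2/C\ge2+4s^2+8s^4$ and $s^4/c^2\le2s^4$. So $f$ increases from $f(0)=0$, and it diverges at $\gamma=1/4$.

For $1/4<\gamma<1/2$ we have $2/C\le-2$ and $A_1\le s/c$. Since $3/c-1/c^2\le9/4$, the derivative is at most $-4-4s^2+9s^4/4<0$. So $f$ falls from $+\infty$ to $-\infty$ and has exactly one zero.

Substitution gives $f\simeq0.166$ at $C=-0.16$ and $f\simeq-0.139$ at $C=-0.2$. The zero lies between them, at $C\simeq-0.181$, that is, $\gamma_t\simeq0.279$.

On $-0.2\le C\le-0.16$, all four coefficients in Eq. (A5) are negative:

* The cubic in $n_0$ is increasing and is below $-0.04$ at $C=-0.16$.
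* The polynomial in $n_1$ is at most $-3-3.36+1.76+0.29$.
* The polynomial in $n_2$ is at most $-5+1.6$.
* $n_3\le-2+1.6+0.32$.

Hence $R_3<0$ for all $X\ge0$, and $P_3>0$ by Eq. (A6). This completes the proof of Theorem 1.

## Appendix B: Global bounds

### 1. Proof of Theorem 2(a)

In momentum space, $H$ is a chain with site energies $\varepsilon_n=2\cos(k+nQ)$, for real $k$, and hopping $\lambda$. The positive matrix $B=\omega^2+H^2$ has entries

$$B_{nn}=\alpha_n+2x,\qquad B_{01}=\lambda(\varepsilon_0+\varepsilon_1),\qquad \alpha_n=\omega^2+\varepsilon_n^2 .$$

The ratio of two successive leading minors of $B$ is the minimum of its quadratic form over vectors whose last component is one. Restricting to vectors on the last two sites gives the Hadamard-Fischer bound

$$
2L\le\big\langle\ln(B_{00}B_{11}-B_{01}^2)-\tfrac12\ln(B_{00}B_{11})\big\rangle .
$$

Set $z=x(1/\alpha_0+1/\alpha_1)$ and $\beta=(\varepsilon_0+\varepsilon_1)^2/(\alpha_0+\alpha_1)$. We use $2u=\langle\ln\alpha_0\rangle$ and $[B_{00}B_{11}/(\alpha_0\alpha_1)]^{1/2}\le1+z$ to obtain

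$$
2(L-u)\le\Big\langle\ln\Big[1+(1-\beta)z+\frac{\beta z^2}{1+z}\Big]\Big\rangle .
$$

If $\beta\le2-\sqrt3$, then $\beta\le(1-\beta)^2/2$, and the argument of the logarithm is smaller than $e^{(1-\beta)z}$. Second-order perturbation theory gives

$$\langle(1-\beta)z\rangle=2x\Big\langle\frac{\omega^2-\varepsilon_0\varepsilon_1}{\alpha_0\alpha_1}\Big\rangle=2xL_1 .$$

Hence $L-u<xL_1$ for every $x>0$.

Finally, $|\varepsilon_0+\varepsilon_1|\le4c$ implies $\beta\le8c^2/(\omega^2+4c^2)$. This is at most $2-\sqrt3$ when $\omega^2\ge(12+8\sqrt3)c^2$. Under the hypothesis every Matsubara frequency meets this condition, and summing gives $\Gamma<P_1$. ∎

### 2. Proof of Theorem 2(b)

Take $\gamma=1/3$ and $T=0$, so that $\mathcal D_\lambda=E^3-3(1+x)E$. The three eigenvalues sum to zero. Therefore $P=\frac13\langle\mathcal E(|y|,x)\rangle$, where $\mathcal E$ is the largest root of $\mathcal D_\lambda(E)=|y|$. This root is increasing and concave in $|y|$, with slope at most $1/[6(1+x)]$.

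**The range $0<x\le2$.** For every real $v$,

$$\langle|\cos k+v|\rangle\le\frac2\pi+\frac{\pi v^2}8 .$$

Indeed, for $|v|\le1$ the left side is $\frac2\pi(\sqrt{1-v^2}+v\arcsin v)\le\frac2\pi+(1-\frac2\pi)v^2$. For $|v|\ge1$ it equals $|v|$.

Let $y_0=2|\cos k|$, which is at most the $\theta$-average of $|y|$. Jensen's inequality in $\theta$ and the slope bound give

$$
P\le\tfrac13\langle\mathcal E(y_0,x)\rangle+\frac{\pi x^3}{144(1+x)} .
$$

Write $\mathcal E(y_0,x)=E_0+d$, where $E_0=\mathcal E(y_0,0)=2\cos\phi$ and $\phi$ is uniform on $[0,\pi/6]$. The cubic equation becomes

$$
x=\sigma d+\frac{d^2}{3}\Big[1-\frac{y_0}{E_0^2(E_0+d)}\Big],\qquad \sigma=E_0-\frac1{E_0}\le\frac32 .
$$

The bracket lies in $[3/4,1]$. Thus $d\le x/\sigma-d^2/6$ and $x\le3d/2+d^2/3$. For $x\le2$, the second inequality forces $d>0.53x$.

Integration gives $\langle E_0\rangle/3=2/\pi=P(0)$ and $\langle1/(3\sigma)\rangle=\ln(2+\sqrt3)/(\sqrt3\pi)=P_1$. Therefore

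$$
P-P(0)-P_1x\le x^2\Big(-\frac{0.53^2}{18}+\frac{\pi}{216}\Big)<0 .
$$

**The range $x\ge2$.** We have $\mathcal E=2\sqrt{1+x}\cos(\frac13\arccos Z)$, with $Z=|y|/[2(1+x)^{3/2}]$ and $\langle Z^2\rangle\le1/2$. Concavity gives

$$P\le\tfrac23\cos(\pi/12)\sqrt{1+x}<0.644\sqrt{1+x}.$$

At $x=2$ this bound is below $1.116$, whereas $P(0)+2P_1>1.120$. Its slope for $x\ge2$ is below $0.19$, whereas $P_1>0.242$.

Hence $\Gamma<P_1$ for all $x>0$ at $(\gamma,T)=(1/3,0)$. The inequality extends to nearby $(\gamma,T)$. For small $x$ this follows from Eq. (7) with $N=2$ and $P_2<0$. For large $x$ it follows from $\Gamma\le x^{-1/2}$, and in between from continuity. ∎

## Appendix C: The self-dual point

**Odd $q$.** The polynomial $\mathcal D_\lambda$ is odd. Its zeros are simple, because it is the Hill discriminant of Eq. (2) at a phase where the cosine of $\theta$ in Eq. (11) vanishes.

Let $S(y,\lambda)=\frac12\sum_j|E_j|$, summed over the roots of $\mathcal D_\lambda(E)=y$. For $y\ne0$ no root vanishes, so $S$ is analytic. Near $y=0$ exactly one root is small. It is analytic and odd in $y$, with leading term $y/\mathcal D'_\lambda(0)$. It follows that $S-|y|/(2|\mathcal D'_\lambda(0)|)$ is $C^2$, and

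$$
P=\frac{I(\lambda^q)}{q|\mathcal D_\lambda'(0)|}+(\text{a }C^2\text{ function}),\qquad I(\Lambda)=\langle|\cos k+\Lambda\cos\theta|\rangle .
$$

The function $I$ is $C^1$. For $\Lambda\ne1$,

$$
I''(\Lambda)=\frac2\pi\Big\langle\frac{\cos^2\theta}{\sqrt{1-\Lambda^2\cos^2\theta}}\Big\rangle=\frac2{\pi^2}\ln\frac1{|1-\Lambda|}+O(1),
$$

where the integrand is set to zero when the radicand is negative. The logarithm comes from the neighborhoods of $\theta=0$ and $\pi$. The chain rule gives Eq. (12).

**Even $q$.** The two central bands touch at zero energy, and $(-1)^{q/2}\mathcal D_\lambda(0)=2(1+\lambda^q)$ [17]. Since $\mathcal D_\lambda$ is even and has real roots, Eq. (11) gives, after shifting the angles,

$$
|\det(i\omega-H_{k,\theta})|=2(1-\cos k)+2\lambda^q(1-\cos\theta)+\sum_{j=1}^{q/2}a_j(\lambda)\,\omega^{2j}.
$$

The $a_j$ are polynomials, positive for $\lambda>0$, with $a_{q/2}=1$.

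For complex $\lambda$ near any $\lambda_0>0$, the real part and modulus of each term stay comparable to its value at $\lambda_0$. The logarithm of the right side, minus $q\ln\omega$, is then analytic in $\lambda$ and dominated by an integrable function of $(k,\theta,\omega)$. Its integral, divided by $\pi q$ and averaged over the angles, is $P$. So $P$ is analytic. ∎
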